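\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\Om}{\Omega}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title{Planar domains with an algebraic Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C40}
\keywords{Bergman kernel, quadrature domain, Schwarz function}

\begin{document}

\begin{abstract}
We determine all domains in the plane whose Bergman kernel is algebraic,
assuming nothing about connectivity, area, or the boundary. A single
non-zero algebraic function in the Bergman span forces the domain to be
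finitely connected up to a polar set. Two independent such functions force
the whole kernel to be algebraic, while one does not. We also compute the
degree of the kernel. On a quadrature domain of order $d$ the degree is
exactly $d^2$, and the Schwarz function is a rational function of $z$,
$\bar w$, and $K(z,w)$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we characterize the plane domains whose Bergman kernel
$K(z,w)$ is an algebraic function, and we compute the degree of that
function. Our starting point is a theorem of Bell \cite{Bzip,Bqd}, which
builds on work of Aharonov and Shapiro \cite{AS} and Gustafsson \cite{G83}.
It concerns a quadrature domain that is finitely connected, has finite area,
and has no boundary component that is a point. Bell showed that $K(z,w)$ is
then a rational function of $z$, $S(z)$, $\bar w$, and $\overline{S(w)}$,
where $S$ is the Schwarz function, and hence that $K$ is algebraic. We shall
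remove the three hypotheses, show that the conclusion is exact, and prove a
converse that applies to arbitrary domains.

Throughout, $\Om$ is a domain in $\C$ whose Bergman space $A^2(\Om)$ is not
$\{0\}$. Equivalently, the complement of $\Om$ is not polar. Nothing else is
assumed. We call $\Om$ a \emph{quadrature domain} if every $f\in A^2(\Om)$
is integrable and satisfies
\begin{equation}\label{qi}
\int_\Om f\,dA=\sum_{j=1}^N\sum_{k=0}^{n_j}c_{jk}f^{(k)}(a_j),
\end{equation}
where the \emph{nodes} $a_j\in\Om$ are distinct and the constants $c_{jk}$
do not depend on $f$. We take $c_{jn_j}\ne0$ and call $\sum_j(n_j+1)$ the
\emph{order} of $\Om$. The \emph{Bergman span} $\B(\Om)$ is the linear span
of the functions $(\partial^m K/\partial\bar w^m)(\cdot,a)$ with $a\in\Om$
and $m\ge0$. For a domain of finite area, \eqref{qi} says that the constant
function $1$ belongs to $\B(\Om)$.

Closed polar sets have no effect on the Bergman kernel, so we must allow for
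them. Let $\Om^*$ be the set of points of the Riemann sphere $\Ch$ having a
neighborhood $V$ such that $V\setminus\Om$ is polar. Then $\Om^*$ is a
domain, and $\Om$ is obtained from it by deleting a relatively closed polar
set. Our first theorem contains most of the analysis in the paper.

\begin{theorem}\label{one}
Suppose that $\B(\Om)$ contains a non-zero algebraic function. Then $\Om^*$
is finitely connected and its boundary is piecewise real analytic. The same
is true if $\Om$ is bounded and some non-zero function in $\B(\Om)$ extends
meromorphically to a neighborhood of $\overline\Om$.
\end{theorem}

For example, it is enough that $K(\cdot,a)$ be algebraic for one point $a$.
When the algebraic function is constant, Theorem~\ref{one} is in substance
known from \cite{AS}, Gustafsson \cite{G83,G88}, and Sakai's regularity
theorem \cite{S91}; see also Gustafsson and Putinar \cite{GP}. Related
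identities with power and logarithmic weights have been studied by Graven
and Makarov \cite{GM} and Graven \cite{Gr}, for domains assumed to be the
interior of their closure. For a general algebraic function $h$ there are
two difficulties. Zeros and poles of $h\,dz$ may lie on the boundary, where
Sakai's theorem does not apply. Also, no local argument can exclude a Cantor
set of boundary points lying along an analytic arc.

We say that $K$ is \emph{algebraic} if $P(z,\bar w,K(z,w))\equiv0$ for some
non-zero polynomial $P$. The irreducible such $P$ is the \emph{minimal
polynomial} of $K$.

\begin{theorem}\label{class}
The following conditions on $\Om$ are equivalent.
\begin{enumerate}
\item The Bergman kernel is algebraic.
\item $\B(\Om)$ contains two linearly independent algebraic functions.
\item $\B(\Om)$ contains the derivative of a non-constant algebraic
function holomorphic on $\Om$.
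\item $\Om^*$ is finitely connected, and some proper holomorphic map of
$\Om^*$ onto the unit disc is algebraic.
\item Some algebraic function maps $\Om^*$ conformally onto a bounded
quadrature domain.
\end{enumerate}
When they hold, every function in $\B(\Om)$ is algebraic.
\end{theorem}

For finitely connected domains without point boundary components, the
equivalence of (1) and (4) is due to Bell \cite{B99}, and the other
equivalences follow readily from his methods. What is new is that finite
connectivity is now a conclusion. Condition (5) is the converse mentioned
above: up to algebraic maps and polar sets, quadrature domains are the only
domains with an algebraic kernel. Condition (2) holds as soon as
$K(\cdot,a)$ and $K(\cdot,b)$ are algebraic for two distinct points $a$ and
$b$. Thus the algebraic functions in $\B(\Om)$ form the zero space, a line,
or all of $\B(\Om)$. We shall see in \S4 that the second case does occur, so
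the number two cannot be lowered.

We turn next to degrees. In several variables, Ebenfelt, Xiao, and Xu
\cite{EXX} have related the degree of an algebraic Bergman kernel to the
geometry of a smooth boundary. In the plane the degree can be found exactly.

\begin{theorem}\label{deg}
Suppose that $K$ is algebraic with minimal polynomial $P$, and let $n$ be
the connectivity of $\Om^*$. The field generated by $z$ and all the
functions $K(z,a)$, $a\in\Om$, has finite degree $d$ over $\C(z)$, and
\[
\deg_K P=\frac{d^2}{|\Gamma|},\qquad \deg_zP=\deg_{\bar w}P\ge 2n.
\]
Here $\Gamma$ is a group of automorphisms of the double of $\Om^*$, defined
explicitly in \S3, whose order divides $d$.
\end{theorem}

The resulting bound $n\le\lfloor\frac12\deg_zP\rfloor$ is attained for every
$n$ (see \S4). It also follows that $K$ is rational only if $d=1$, that is,
only if $\Om^*$ is simply connected and has a rational Riemann map. For
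finitely connected domains this last fact is a theorem of Bell \cite{B95}.

On a quadrature domain the group $\Gamma$ is trivial, and we obtain the
following sharp form of the theorem in \cite{Bqd}.

\begin{theorem}\label{quad}
Suppose that $\Om$ is a quadrature domain of order $d$ with $N$ nodes. Then
$\Om^*$ is bounded, has finite connectivity $n$, and has a Schwarz function
$S$, that is, a meromorphic function with boundary values $\bar z$. There is
an equality of fields
\begin{equation}\label{fields}
\C\bigl(z,\bar w,K(z,w)\bigr)=
\C\bigl(z,S(z),\bar w,\overline{S(w)}\bigr).
\end{equation}
The minimal polynomial of $K$ has degree exactly $d^2$ in $K$, and degree
exactly $d\,(d+N+2n-2)$ in each of $z$ and $\bar w$.
\end{theorem}

Bell's theorem is the inclusion of the left side of \eqref{fields} in the
right side. The opposite inclusion says that the Schwarz function is a
rational function of $z$, $\bar w$, and $K(z,w)$.

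We collect the tools we need in \S2 and prove the theorems in \S3. Examples,
and one question that we have not been able to settle, are in \S4.

\section{Preliminaries}

An algebraic function lives on a compact Riemann surface, so we work on one.
Let $Y$ be a compact Riemann surface and let $D\subset Y$ be a domain with
non-polar complement. We write $bD$ for its boundary and $\chi_D$ for its
characteristic function. Let $A^2(D)$ be the space of square integrable
holomorphic differentials on $D$, with inner product
$\langle\eta,\alpha\rangle=\frac i2\int_D\eta\wedge\bar\alpha$. Let $\B(D)$
consist of those $\alpha\in A^2(D)$ for which
$\eta\mapsto\langle\eta,\alpha\rangle$ is a finite linear combination of
Taylor coefficients of $\eta$ at points of $D$. Both spaces are conformally
invariant. In the plane they agree with those of \S1 when $f$ is identified
with $f\,dz$.

Define $D^*\subset Y$ as in \S1. Then $D$ is dense in $D^*$ and
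$(D^*)^*=D^*$. Closed polar sets are removable for square integrable
holomorphic functions \cite[Ch.~21]{Co}. Hence $A^2(D)=A^2(D^*)$ and
$\B(D)\subset\B(D^*)$.

Let $W_0(D)$ be the closure of $C_0^\infty(D)$ in the Sobolev space
$W^{1,2}(Y)$. We use the following standard facts (see \cite{AH}). If
$\phi\in W_0(D)$, then $d\phi=0$ almost everywhere on $Y\setminus D$, and
the quasi-continuous representative of $\phi$ vanishes on $Y\setminus D$
quasi-everywhere, that is, outside a polar set. Since $Y\setminus D$ is not
polar, the Dirichlet norm is equivalent to the Sobolev norm on $W_0(D)$.
Also $\|\partial\phi\|=\|\bar\partial\phi\|$, by integration by parts. It
follows that $\partial W_0(D)$ is closed, and Weyl's lemma gives the
orthogonal decomposition
\begin{equation}\label{hodge}
L^2_{1,0}(D)=A^2(D)\oplus\partial W_0(D).
\end{equation}

Every finite linear combination of Taylor coefficients can be written as
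\begin{equation}\label{funct}
\eta\longmapsto-\pi\sum_{j=1}^N\Res_{a_j}(p_j\eta),
\end{equation}
where the $a_j\in D$ are distinct and $p_j$ is a non-zero principal part at
$a_j$, that is, a polynomial without constant term in the reciprocal of a
local coordinate. We again call the $a_j$ nodes.

\begin{lemma}\label{pot}
Let $\alpha\in\B(D)$ represent \eqref{funct}, with $N\ge1$. Then
$\alpha\ne0$. Moreover, there is a function $u$, locally of class $W^{1,2}$
on $Y\setminus\{a_1,\dots,a_N\}$, such that
\begin{enumerate}
\item[(a)] $\partial u=\chi_D\,\alpha$ away from the nodes;
\item[(b)] $u=0$ quasi-everywhere on $Y\setminus D$;
\item[(c)] $u-\bar p_j$ extends harmonically across $a_j$.
\end{enumerate}
In particular, $u$ is harmonic on $D$ minus the nodes, and there
$du=\alpha+\bar\beta$, where $\beta=\partial\bar u$ is a meromorphic
differential on $D$ with a pole at each node.
\end{lemma}

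\begin{proof}
Choose $s$ smooth away from the nodes, supported in a compact subset of $D$,
and equal to $\bar p_j$ near $a_j$. The form $\partial s$ vanishes near the
nodes, and we regard it as a smooth form on $D$. By Stokes' theorem,
\[
\langle\eta,\partial s\rangle=\frac i2\int\eta\wedge d\bar s
=-\pi\sum_j\Res_{a_j}(p_j\eta)\qquad(\eta\in A^2(D)).
\]
By \eqref{hodge}, $\alpha-\partial s=\partial\phi$ for some
$\phi\in W_0(D)$. The function $u=s+\phi$ satisfies (a), (b), and (c). If
$\alpha$ were zero, $\bar u$ would be a meromorphic function on $Y$ that has
a pole and vanishes on a non-polar set. This is impossible.
\end{proof}

The lemma shows that the functions
$(\partial^mK/\partial\bar w^m)(\cdot,a)$ are linearly independent. In
particular, the nodes and the order of a quadrature domain are well defined.

For the rest of this section, suppose that $\Om^*$ is $n$-connected with $n$
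finite. None of its boundary components is a point, because an isolated
boundary point would belong to $\Om^*$. So $\Om^*$ is conformally the
interior of a compact bordered surface. Let $X$ be the double of this
surface, which has genus $n-1$, and let $\sigma$ be its antiholomorphic
reflection. Let $\M$ be the field of meromorphic functions on $X$, regarded
also as functions on $\Om$.

The following facts are classical \cite{SS}. The Green's function $G$ of
$\Om^*$ extends to $X\times X$ by odd reflection in each variable, and
$K=-\frac2\pi\,\partial^2G/\partial z\,\partial\bar w$. Consequently the
Hermitian form $\bK=K(z,w)\,dz\,d\bar w$ extends to $X\times X$. It is
meromorphic in the first variable and antimeromorphic in the second, and its
only singularity is a double pole along $\{p=\sigma q\}$. For each $q\in X$,
the differential $\bK(\cdot,q)$, which is defined up to a constant factor,
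has a double pole at $\sigma q$ and $2n-2$ zeros. Every element of $\B(\Om)$
is a meromorphic differential on $X$ with no poles on $\Om^*$ or its border.

By differentiating $G$ in $\bar w$ and using the maximum principle, we also
see the following. The elements of $\B(\Om)$ are exactly the forms
$\partial u$, where $u$ is harmonic on $\Om^*$ except at finitely many
points of $\Om$, has singularities of the type (c) at those points, and
vanishes on the border.

The next lemma is contained in Gustafsson's lemma and its converse in
\cite[\S4]{Bqd}. We include the short proof.

\begin{lemma}\label{prim}
If $H$ is holomorphic on $\Om$ and $H'\in\B(\Om)$, then $H\in\M$. Moreover,
there exist non-constant functions $H$ of this kind.
\end{lemma}

\begin{proof}
Write $dH=\partial u$ with $u$ as above. Since $dH$ extends holomorphically
to $\Om^*$ and its border, and closed polar sets do not disconnect open
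sets, so does $H$. The function $\bar H-\bar u$ is meromorphic on $\Om^*$
and equals $\bar H$ on the border. Hence the formula
\begin{equation}\label{ext}
H(\sigma p)=H(p)-u(p)\qquad(p\in\Om^*)
\end{equation}
extends $H$ meromorphically to $X$.

For the second statement, fix $a\in\Om$. By the Riemann--Roch theorem there
is a non-constant $H\in\M$ whose only pole is at $\sigma a$. Then
$u=H-H\circ\sigma$ is a function of the kind described above, and
$\partial u=dH$ on $\Om^*$.
\end{proof}

\section{Proofs of the theorems}

Theorem~\ref{one} will follow from the next result.

\begin{proposition}\label{surf}
Let $D$ be a domain with non-polar complement in a compact Riemann surface
$Y$. Suppose that a non-zero $\alpha\in\B(D)$ extends meromorphically to a
neighborhood of $\overline D$. Then $\alpha$ has no pole on $\overline D$,
the boundary of $D^*$ is a finite union of points and real analytic arcs,
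and $D^*$ is conformally the interior of a compact bordered surface.
\end{proposition}

Step~2 of the proof is a variant of Caffarelli's non-degeneracy argument for
the obstacle problem \cite{Ca}. Step~3 adapts two ideas: Sakai's use of the
function $zS(z)$ in \cite{S91}, and the reflection of symmetric functions in
Alexander's theorem on continuing analytic curves \cite{Al}.

\begin{proof}
We may replace $D$ by $D^*$. Then every neighborhood of a point of
$Y\setminus D$ meets $Y\setminus D$ in a non-polar set. Let $u$ and $\beta$
be as in Lemma~\ref{pot}.

\smallskip
\emph{Step 1. Continuity of $u$.}
Away from the nodes and the poles of $\alpha$ on $bD$, the form
$\partial u=\chi_D\alpha$ is locally bounded. So $u$ is locally the sum of
an antiholomorphic function and the conjugate of the Cauchy transform of a
bounded function. Thus $u$ is continuous there. By (b) and our
normalization of $D$, it vanishes at every point of $Y\setminus D$ other
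than those poles.

\smallskip
\emph{Step 2. There is no pole of $\alpha$ on $bD$.}
Suppose that $\alpha=A(t)\,dt$ has a pole at the point $t=0$ of $bD$. There
is an $\epsilon>0$ such that, for all small $t_0\ne0$, we have
$|A(t)/A(t_0)-1|<1/2$ on the disc $|t-t_0|<\epsilon|t_0|$. The primitive
$\zeta$ of $\alpha$ that vanishes at $t_0$ is univalent on this disc. By
Koebe's theorem its image contains the disc about $0$ of radius
$\epsilon|t_0A(t_0)|/4$. Since $A$ has a pole, this radius is at least $2r$,
where $r>0$ does not depend on $t_0$.

Let $t_0$ tend to $0$ through points of $D$, and use $\zeta$ as a coordinate
on $B=\{|\zeta|<2r\}$. As subsets of $Y$, the discs $B$ shrink to the pole.
Both $\chi_D\alpha$ and $du$ are square integrable near the pole. Hence the
area of $D\cap B$ in the $\zeta$-plane and the Dirichlet integral of $u$
over $B$ both tend to zero. Since $u=0$ on $B\setminus D$, Poincar\'e's
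inequality shows that the $L^2$ norm of $u$ on $B$ tends to zero. The
function $|u|$ is subharmonic on $B$, because $u$ is continuous, harmonic on
$D\cap B$, and zero elsewhere. Therefore $|u|<r$ on $|\zeta|=r$ once $t_0$
is small enough.

On $D\cap B$ we have $\partial u/\partial\zeta=1$, so $\bar\zeta-\bar u$ is
holomorphic and
\[
v=\operatorname{Re}\,\zeta(\bar\zeta-\bar u)
\]
is harmonic. The function $v$ vanishes at the point $\zeta=0$ of $D$. But it
is positive on the whole boundary of $D\cap\{|\zeta|<r\}$: it equals
$|\zeta|^2$ on $bD$, and it is at least $r^2-r|u|$ on the circle. This
contradicts the minimum principle.

\smallskip
\emph{Step 3. The boundary lies locally in a real analytic curve.}
Fix a point of $bD$. By Step~2 there are a coordinate $t$ centered at that
point and an integer $k\ge1$ such that $\alpha=dF$, where $F=t^k$. On a
small disc containing no nodes, put
\[
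S=\bar F-\bar u,\qquad q=FS.
\]
These functions are continuous on the disc and holomorphic on its
intersection with $D$. Outside $D$ we have $S=\bar F$ and $q=|t|^{2k}$.

Since $dS=-\beta$ on $D$ and $\beta\not\equiv0$, the zeros of $q$ form a
countable set. Choose $r$ so that $q\ne0$ on $|t|=r$, and choose
$0<\epsilon<\min_{|t|=r}|q|$. Let
\[
\Delta=\{|\lambda|<\epsilon\},\qquad
U=\{t\in D:\ |t|<r,\ q(t)\in\Delta\}.
\]
The set $U$ contains all points of $D$ near $t=0$. Each boundary point of
$U$ either satisfies $|q|=\epsilon$ or lies on $bD$.

The function $q$ is not constant on any component of $U$. Otherwise the
boundary of that component would lie in $bD$, and $|t|$ would be constant on
it. The component would then be a disc centered at $0$, whereas $0\notin D$.

Because $q\ge0$ on $bD$, the map $q:U\to\Delta$ is proper over the connected
set $\Delta'=\Delta\setminus[0,\epsilon)$. So there is an integer $m$ such
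that each $\lambda\in\Delta'$ has exactly $m$ preimages
$t_1(\lambda),\dots,t_m(\lambda)$ in $U$, counted with multiplicity. Since
$q$ is an open map, every $\lambda\in\Delta$ has at most $m$ preimages.

For $l\ge1$ and all $\lambda\in\Delta$, define
\[
\Psi_l(\lambda)=\sum_{t\in U,\ q(t)=\lambda}
\bigl(F(t)^l-\overline{S(t)}^{\,l}\bigr),
\]
again counting multiplicities. This function is continuous on $\Delta$.
Indeed, as $\lambda\to\lambda_0\in\Delta$, some preimages of $\lambda$
converge to the preimages of $\lambda_0$, with the correct multiplicities.
The others, at most $m$ in number, approach $bD$, where the summand
vanishes.

Now consider the bounded holomorphic function on $\Delta'$ given by
\[
s_l(\lambda)=\sum_{j=1}^mF(t_j(\lambda))^l+
\sum_{j=1}^m\overline{S(t_j(\bar\lambda))}^{\,l}.
\]
We have
$s_l(\lambda)-s_l(\bar\lambda)=\Psi_l(\lambda)-\Psi_l(\bar\lambda)$, and
this tends to zero as $\lambda$ tends to a real point of $\Delta$. If
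$\psi\in C_0^\infty(\Delta)$, Stokes' theorem shows that the integral of
$s_l\,\partial\psi/\partial\bar\lambda$ over
$|\operatorname{Im}\lambda|>\delta$ is a constant times
\[
\int\bigl[(s_l\psi)(x+i\delta)-(s_l\psi)(x-i\delta)\bigr]\,dx.
\]
This tends to zero with $\delta$, by bounded convergence. Hence $s_l$
extends holomorphically to $\Delta$. By Newton's identities, so do the
coefficients of the monic polynomial in $x$
\[
\Pi(x,\lambda)=\prod_{j=1}^m\bigl(x-F(t_j(\lambda))\bigr)
\prod_{j=1}^m\bigl(x-\overline{S(t_j(\bar\lambda))}\bigr).
\]
The identity $\Pi(F,q)=0$ holds on the dense subset $U\cap q^{-1}(\Delta')$
of $U$. By continuity,
\[
\Pi(t^k,t^k\bar t^{\,k})=0\qquad\text{for $t\in bD$ near $0$.}
\]
The left side is a real analytic function of $t$. It is not identically
zero, since its complexification $\Pi(t^k,t^k\tau^k)$ is a monic polynomial
in $t$ when $\tau=0$.

\smallskip
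\emph{Step 4. Filling in the slits.}
In a small disc about $t=0$, the zero set just found consists of the center
and finitely many disjoint real analytic arcs running from the center to the
rim. These arcs cut the disc into sectors. Each sector is either contained
in $D$ or disjoint from $\overline D$. By compactness, $bD$ is contained in
finitely many points and analytic arcs, and so it has area zero.

Let $D'$ be the interior of $\overline D$. It is a domain containing $D$.
Near each point of $bD$, the set $\overline D$ is a union of closed sectors.
Hence $bD'$ is a finite graph with analytic edges and no isolated points,
possibly empty. If $D'\ne Y$, then $D'$ has finite topological type and none
of its ends is a puncture, so it is conformally the interior of a compact
bordered surface. It remains to prove that $D=D'$.

On $D'$ minus the nodes we have $\partial u=\alpha$ almost everywhere, so
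$u$ is harmonic there. Let $X$ be the double of $D'$ if $D'\ne Y$, and let
$X=Y$ otherwise. In the first case $u$ tends to zero at the border and
extends by odd reflection. In both cases $\alpha=\partial u$ and
$\beta=\partial\bar u$ are meromorphic differentials on $X$. The first has
no pole in $D'$, and the second has a pole at a node $a\in D'$.

Call a real analytic arc in $X$ \emph{null} if $\alpha+\bar\beta$ vanishes
along it. The boundary of $D'$ in $X$ is a union of null arcs, possibly
empty.

\smallskip
\emph{Step 5. There is no null arc in $D'$.}
Suppose that $\gamma\subset D'$ is a null arc. The meromorphic function
$g=\alpha/\beta$ is not constant, since it vanishes at $a$. For a
meromorphic function $f$ on $X$, put $\delta f=df/\alpha$. Let $L$ be the
field generated over $\C$ by $g,\delta g,\delta^2g,\dots$. There are a
compact Riemann surface $X_1$ and a non-constant holomorphic map
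$\rho:X\to X_1$ that identifies $L$ with the field of meromorphic functions
on $X_1$.

We claim that for each $f\in L$ there is an $f^*\in L$ such that
$f^*=\bar f$ on every null arc. The functions with this property form a
subfield containing the constants. Along a null arc we have
$\bar\alpha=-\beta$, and therefore we may take
\begin{equation}\label{star}
g^*=1/g,\qquad(\delta f)^*=-g\,\delta(f^*).
\end{equation}
This proves the claim. The function $f^*$ is unique, because a null arc
exists. So $f\mapsto f^*$ is a conjugate linear involution of the field $L$.
It has the form $f^*=\overline{f\circ\sigma_1}$ for an antiholomorphic
involution $\sigma_1$ of $X_1$. Let $\Sigma$ be the fixed point set of
$\sigma_1$. Since $L$ separates the points of $X_1$, the map $\rho$ sends
every null arc into $\Sigma$.

The differentials $\alpha_1=dg/\delta g$ and $\beta_1=\alpha_1/g$ on $X_1$
pull back to $\alpha$ and $\beta$. By \eqref{star},
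\[
\overline{\sigma_1^*\alpha_1}=\frac{d(g^*)}{-g\,\delta(g^*)}=-\beta_1 .
\]
A differential has a pole at $\rho(p)$ if and only if its pullback has a
pole at $p$. Thus $\rho(a)$ is a pole of $\beta_1$, and so
$y=\sigma_1\rho(a)$ is a pole of $\alpha_1$. As $\alpha$ has no pole in
$D'$, we conclude that $y\notin\rho(D')$. In particular $y\ne\rho(a)$, and
so $y\notin\Sigma$.

Let $C$ be the component of $X_1\setminus\Sigma$ containing $y$. The set
$\rho(D')$ is open. Its boundary lies in the image of the boundary of $D'$
in $X$, and hence in $\Sigma$. Since $\rho(D')$ omits $y$, it is disjoint
from $C$, and therefore from $\overline C$.

On the other hand, $X_1/\sigma_1$ is a connected surface with boundary
$\Sigma$, so its interior is connected. Hence
$C\cup\sigma_1(C)=X_1\setminus\Sigma$. Every point of $\Sigma$ lies in the
closure of $C$ or of $\sigma_1(C)$, and, being fixed, it lies in both. Thus
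$\rho(\gamma)\subset\Sigma\subset\overline C$. This contradicts
$\gamma\subset D'$.

\smallskip
\emph{Step 6. Conclusion.}
Suppose that $D'\setminus D$ is not empty. Since $D=D^*$, this set is not
polar, and so it is uncountable. It is contained in $bD$. By Step~4, it
therefore has an accumulation point along the interior of a real analytic
arc in $D'$. The function $u$ is real analytic near that point and vanishes
on $D'\setminus D$. So it vanishes on a subarc, which is then a null arc in
$D'$. This contradicts Step~5. Hence $D=D'$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
The second statement is Proposition~\ref{surf} with $Y=\Ch$.

For the first, let $h\in\B(\Om)$ be algebraic and non-zero. The differential
$h\,dz$ extends holomorphically to $\Om^*$. Let $Y$ be the compact Riemann
surface of the field $\C(z,h)$. The chosen branch of $h$ gives a holomorphic
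map $\iota:\Om^*\to Y$ with $z\circ\iota=\mathrm{id}$. Thus $\iota$ maps
$\Om^*$ conformally onto a domain $D$. The complement of $D$ is not polar,
because its image under $z$ contains $\Ch\setminus\Om^*$. The differential
$h\,dz$ belongs to $\B(D)$ and is meromorphic on $Y$. So
Proposition~\ref{surf} applies to $D$.

Finally, $D^*=D$. Indeed, the open map $z$ is injective on the dense open
subset $D$ of $D^*$, and hence on $D^*$. The open set $z(D^*)$ differs from
$\Om^*$ by a polar set, so it equals $\Om^*$. Therefore $\Om^*$ is
conformally the interior of a compact bordered surface, and its boundary is
$z(bD)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
Consider the further condition
\begin{enumerate}
\item[(6)] \emph{$\Om^*$ is finitely connected, and $\M$ contains a
non-constant algebraic function.}
\end{enumerate}
Since $\M$ has transcendence degree one, (6) implies that every function in
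$\M$ is algebraic.

Assume (6), and let $f\in\M$ be non-constant. The quotient
$K(z,w)/(f'(z)\overline{f'(w)})$ is a meromorphic function on
$X\times\overline X$, where $\overline X$ is $X$ with the conjugate
structure. It is therefore a rational combination of functions of $z$ in
$\M$ and conjugates of functions of $w$ in $\M$. This gives (1). In the same
way, each element of $\B(\Om)$ is $f'$ times an element of $\M$, and so is
algebraic. Lemma~\ref{prim} gives (3).

If (1) holds, the minimal polynomial is not divisible by $\bar w-\bar a$ for
any $a\in\Om$. So every $K(\cdot,a)$ is algebraic, and Lemma~\ref{pot} gives
(2). If (2) holds, then $\Om^*$ is finitely connected by Theorem~\ref{one}.
The quotient of the two functions is non-constant, algebraic, and in $\M$,
which gives (6). If (3) holds, Theorem~\ref{one} applies to the derivative,
and Lemma~\ref{prim} gives (6). Thus (1), (2), (3), and (6) are equivalent.

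When $\Om^*$ is finitely connected, proper holomorphic maps onto the disc
exist, by Ahlfors' theorem, and they belong to $\M$ by reflection. So (4) is
equivalent to (6).

Gustafsson \cite{G83} proved that a finitely connected domain with no point
boundary components can be mapped conformally onto a bounded quadrature
domain. Assume (6), and let $\Phi$ be such a map on $\Om^*$. By
Lemma~\ref{prim}, the coordinate function of the quadrature domain extends
to its double. Hence $\Phi\in\M$, and (5) follows. Conversely, a bounded
quadrature domain satisfies (3) with the function $z$, so its kernel is
algebraic. The transformation law for the Bergman kernel then shows that (5)
implies (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deg}]
We first show that, for any non-empty open set $V\subset X$,
\begin{equation}\label{gen}
\text{the quotients $\bK(\cdot,q)/\bK(\cdot,q')$ with $q,q'\in V$ generate
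$\M$.}
\end{equation}
The subfield they generate corresponds to a branched covering
$\kappa:X\to X_2$. Fix $q'\in V$, and let $Z$ be the set of zeros and poles
of $\bK(\cdot,q')$. Choose $q\in V$ so that the fiber of $\kappa$ through
$\sigma q$ is unramified and misses $Z$. The quotient has a pole at
$\sigma q$, and hence at every point of this fiber. But it has no other pole
outside $Z$. So the fiber is a single point and $\kappa$ has degree one.

By condition (6), the field $\M(z)$ is a finite extension of $\C(z)$. Let
$Y$ be its compact Riemann surface, and let $\rho:Y\to X$ be the map given
by the inclusion $\M\subset\M(z)$. The kernel is the meromorphic function
\[
K=\frac{(\rho,\rho)^*\bK}{dz\,d\bar w}
\]
on $Y\times\overline Y$. Together with \eqref{gen}, this shows that $\M(z)$
is the field generated by $z$ and the functions $K(z,a)$. Thus $d$ is the
degree of $z:Y\to\Ch$. The function field $\mathcal F$ of
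$Y\times\overline Y$ has degree $d^2$ over $\C(z,\bar w)$.

\emph{Define $\Gamma$ to be the group of automorphisms $\tau$ of $X$ such
that $\bK$ is invariant under $(\tau,\sigma\tau\sigma)$, and both $\tau$ and
$\sigma\tau\sigma$ lift to automorphisms of $Y$ that preserve $z$.}

The surface $Y$ is the normalization of the irreducible curve
$Y'=(z,\rho)(Y)$ in $\Ch\times X$, so these lifts are unique. Hence $\Gamma$
embeds in the group of deck transformations of $z$, and $|\Gamma|$ divides
$d$. We claim that
\begin{equation}\label{index}
[\mathcal F:\C(z,\bar w,K)]=|\Gamma|.
\end{equation}

Take a small disc $\Delta\subset\Om$ over which $z$ has $d$ distinct inverse
branches $y_1,\dots,y_d$, and on which the maps $x_i=\rho\circ y_i$ are
univalent. The $x_i$ are distinct, since $z$ and $\M$ generate $\M(z)$. The
pairs $(y_i,y_j)$ give the $d^2$ embeddings of $\mathcal F$ over
$\C(z,\bar w)$ into the meromorphic functions of $(z,\bar w)$, $z,w\in\Delta$.
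So the left side of \eqref{index} is the number of pairs $(i,j)$ for which
\begin{equation}\label{same}
(x_i,x_j)^*\bK=(x_1,x_1)^*\bK .
\end{equation}

Suppose that \eqref{same} holds, and put $\tau=x_i\circ x_1^{-1}$ and
$\tau'=x_j\circ x_1^{-1}$. For $w,w'\in\Delta$, composition with $\tau$
takes $\bK(\cdot,x_j(w))/\bK(\cdot,x_j(w'))$ to a non-zero constant multiple
of $\bK(\cdot,x_1(w))/\bK(\cdot,x_1(w'))$. By \eqref{gen}, composition with
$\tau$ maps $\M$ onto itself. Thus $\tau$ extends to an automorphism of $X$.
By Hermitian symmetry, so does $\tau'$.

Now $\bK$ is invariant under $(\tau,\tau')$, and so is its polar set
$\{p=\sigma q\}$. This forces $\tau'=\sigma\tau\sigma$. The irreducible
curves $Y'$ and $(\mathrm{id}\times\tau)(Y')$ both contain the graph of
$x_i$, so they coincide. Hence $\tau$ lifts to an automorphism of $Y$
preserving $z$. The same holds for $\tau'$, and so $\tau\in\Gamma$.
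Conversely, each $\tau\in\Gamma$ gives a solution of \eqref{same}, namely
$x_i=\tau x_1$ and $x_j=\sigma\tau\sigma x_1$. This correspondence is
one-to-one, which proves \eqref{index}. Therefore
$\deg_KP=d^2/|\Gamma|$.

Next let $\nu$ be the degree of the function $K(\cdot,q)$ on $Y$ for generic
$q\in Y$. Then $[\mathcal F:\C(\bar w,K)]=d\cdot\nu$, and \eqref{index}
gives
\begin{equation}\label{degz}
\deg_zP=[\C(z,\bar w,K):\C(\bar w,K)]=\frac d{|\Gamma|}\,\nu .
\end{equation}
By Hermitian symmetry, $\deg_{\bar w}P$ is the same number.

To find $\nu$, let $\mathcal R$ be the ramification divisor of $\rho$. The
divisor of $K(\cdot,q)$ is
\[
\rho^*\bigl(\dv\bK(\cdot,\rho q)\bigr)+(\mathcal R-\dv dz).
\]
For each fixed $x\in X$, the form $\bK(x,\cdot)$ has only finitely many
zeros and poles. So the two terms have disjoint supports for generic $q$.
Counting zeros, we obtain
\[
\nu=(2n-2)\deg\rho+\deg(\mathcal R-\dv dz)^+,
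\]
where the superscript denotes the positive part. If $z$ has $N_0$ distinct
poles on $Y$, then $dz$ has $d+N_0$ poles counted with multiplicity. Hence
\begin{equation}\label{nu}
\nu\ge2n-2+d+N_0,\qquad\text{with equality if $\deg\rho=1$.}
\end{equation}
Since $d\ge|\Gamma|$ and $d+N_0\ge2$, formulas \eqref{degz} and \eqref{nu}
give $\deg_zP\ge2n$.
\end{proof}

For Theorem~\ref{quad} we need to know that finite area is automatic.

\begin{lemma}\label{area}
If every function in $A^2(\Om)$ is integrable, then $\Om$ has finite area.
\end{lemma}

\begin{proof}
We may assume that $\Om$ is unbounded. By the closed graph theorem,
$\|f\|_1\le C\|f\|_2$ on $A^2(\Om)$.

Choose a compact non-polar set $E\subset\C\setminus\Om$. Apply
Lemma~\ref{pot} to the component of $\Ch\setminus E$ containing $\infty$,
which also contains $\Om$. We obtain a square integrable differential that
does not vanish at $\infty$, and hence a function in $A^2(\Om)$ asymptotic
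to $cz^{-2}$ with $c\ne0$. This function is integrable on $\Om$. So if
$T=\{R<|z|<2R\}$ and $\mu$ is the area of $\Om\cap T$, then $\mu=o(R^2)$ as
$R\to\infty$.

Let $0\le\theta\le1$ be a smooth function that equals $1$ for $|z|\le R$,
vanishes for $|z|\ge2R$, and satisfies $|\nabla\theta|\le2/R$. By
\eqref{hodge} we may write $\theta=f+\phi_z$ on $\Om$, with $f\in A^2(\Om)$
and $\phi\in W_0(\Om)$. First,
$\|f\|_2^2=\langle f,\theta\rangle\le\|f\|_1$, so $\|f\|_2\le C$.

Second, for large $R$ the function $\phi$ vanishes on at least half of $T$.
The Sobolev--Poincar\'e inequality then gives
$\|\phi\|_{L^4(T)}\le C_1R^{1/2}\|\phi_z\|_2$. Integrating by parts and
using H\"older's inequality, we find
\[
\|\phi_z\|_2^2=\langle\phi_z,\theta\rangle\le\frac2R\int_T|\phi|\,dA
\le2C_1R^{-1/2}\mu^{3/4}\|\phi_z\|_2 .
\]
Thus $\|\phi_z\|_2^2\le4C_1^2(\mu/R^2)^{1/2}\mu\le\mu/8$ for large $R$.

Let $m(R)$ be the area of $\Om\cap\{|z|<R\}$. For large $R$ we have shown
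that
\[
m(R)\le\|f\|_2^2+\|\phi_z\|_2^2\le C^2+\tfrac18\,m(2R).
\]
Iterating, and using $m(2^kR)\le\pi4^kR^2$, we get $m(R)\le8C^2/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quad}]
By Lemma~\ref{area} and \eqref{qi}, the constant $1$ belongs to $\B(\Om)$.
Apply Proposition~\ref{surf} with $Y=\Ch$ and $\alpha=dz$. It shows that
$\Om^*$ is finitely connected and, since $dz$ has a pole at $\infty$, that
$\Om^*$ is bounded. By Lemma~\ref{prim}, $z\in\M$. So $K$ is algebraic, and
in the proof of Theorem~\ref{deg} we have $Y=X$ and $\deg\rho=1$.

Put $S=\overline{z\circ\sigma}\in\M$. This function has boundary values
$\bar z$, and \eqref{ext} shows that $S=\bar z-\bar u$ on $\Om^*$. By
\eqref{funct}, it has a pole of order $n_j+1$ at each node $a_j$ and no
other pole in $\Om^*$. It has no pole elsewhere on $X$, because $z$ is
bounded on $\Om^*$. Therefore $S$, and hence also $z$, has $N$ distinct
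poles on $X$ and has degree equal to the order $d$.

The fibers of $S$ over large values lie in $\Om^*$, where $z$ is injective.
Hence $\M=\C(z,S)$, as Gustafsson observed in \cite{G83}. It follows that
$\mathcal F$ is the field on the right side of \eqref{fields}.

Let $\tau\in\Gamma$. Then $z\circ\tau=z$ and $z\circ\sigma\tau\sigma=z$. The
second identity says that $S\circ\tau=S$. So $\tau$ fixes every function in
$\M$ and is the identity. Thus $\Gamma$ is trivial. Now \eqref{index} gives
\eqref{fields} and $\deg_KP=d^2$, while \eqref{degz} and \eqref{nu} give
$\deg_zP=d\,(d+N+2n-2)$.
\end{proof}

\section{Examples and a question}

We first show that one algebraic function in the Bergman span does not make
the kernel algebraic. Let $Q$ be a quadrature domain of diameter less than
$2\pi$, and let $\Om=\exp Q$. (These are among the log-weighted quadrature
domains of \cite{Gr}.) By conformal invariance, $1/z=(\log z)'$ belongs to
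$\B(\Om)$. By Lemma~\ref{prim}, the transcendental function $\log z$ belongs
to $\M$. So condition (6) fails, and $K$ is not algebraic. By Gustafsson's
theorem, this happens in every conformal class of finitely connected domains
without point boundary components. When $Q$ is the unit disc,
\[
K(z,w)=\frac1{\pi z\bar w\,(1-\log z\,\overline{\log w})^2},
\qquad K(z,1)=\frac1{\pi z}.
\]

Next, let $\Om$ be the complement of $n$ disjoint non-degenerate closed
intervals of the real axis, exactly one of which is a half-line. The
function $z$ is real on the boundary. It extends to $X$ with degree two and
with a single pole. Let $c$ be the extension of complex conjugation to $X$.
The automorphism $\tau=\sigma c$ preserves $z$, commutes with $\sigma$, and
satisfies $G(\tau p,\tau q)=G(p,q)$. Hence $d=|\Gamma|=2$ and $N_0=1$.
Theorem~\ref{deg} and formulas \eqref{degz} and \eqref{nu} give
\[
\deg_KP=2,\qquad\deg_zP=2n+1.
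\]
So the bound $n\le\lfloor\frac12\deg_zP\rfloor$ is attained for every $n$,
and the degree in $K$ alone does not bound the connectivity.

For domains of infinite area, quadrature identities are often tested on
integrable holomorphic functions instead of on $A^2(\Om)$. With that
definition the kernel need not be algebraic. Let $\Om$ be the complement of
the middle-thirds Cantor set, which is non-polar near each of its points. An
integrable holomorphic function on a half-plane has integral zero, so the
same is true on $\Om$ (compare Sakai \cite{S81}). But $\Om^*$ is infinitely
connected. By Theorem~\ref{one}, $\B(\Om)$ contains no non-zero algebraic
function at all. This domain has the Schwarz function $S(z)=z$, which also
shows that a global argument such as Step~5 cannot be avoided.

Finally, one might hope to replace condition (2) of Theorem~\ref{class} by
the weaker condition that some non-constant \emph{quotient} of two functions
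in $\B(\Om)$ be algebraic. When $\Om^*$ is finitely connected this is
enough, because such a quotient belongs to $\M$. We do not know whether it
is enough for an arbitrary domain.

\end{document}
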